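\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Z}[1]{{\mathfrak L}^{1,\infty}_{\rm ul}(\log{\mathfrak L})^{#1}}
\newcommand{\ul}{{\rm ul}}

\begin{document}
\title{Existence of solutions to the critical fractional semilinear\\
heat equation by truncation of the initial function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Ioku, Ishige, and Kawakami on the solvability of the critical fractional semilinear heat equation in uniformly local weak Zygmund type spaces. After one truncation of the initial function, the proof needs only the $L^\infty$ norm and the uniformly local $L^1$ norm.
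\end{abstract}

\section{Introduction}
This paper concerns the problem
\begin{equation}
\tag{P}\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=|u|^{p-1}u, & x\in\R^n,\ t>0,\\[3pt]
u(x,0)=\varphi(x), & x\in\R^n,
\end{array}
\right.
\end{equation}
with $n\ge1$, $0<\theta\le2$, and a possibly sign-changing $\varphi\in L^1_{\rm loc}(\R^n)$, at the exponent
$$
p=p_\theta:=1+\frac{\theta}{n}.
$$
Throughout we write
$$
\alpha:=\frac n\theta,\qquad \ell(s):=\log\left(e+\frac1s\right)\quad\mbox{for}\quad s>0.
$$

The theory of \eqref{eq:P} goes back to Fujita \cite{F} and Weissler \cite{W}; see \cite{QS} for a general account. How singular a nonnegative $\varphi$ may be depends on the position of $p>1$ relative to $p_\theta$ (see \cite{BP,HI}).
\begin{itemize}
\item[(1)] If $p<p_\theta$, a local-in-time nonnegative solution exists exactly when $\varphi$ is uniformly locally integrable.
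\item[(2)] If $p>p_\theta$, the borderline singularity is $|x|^{-\theta/(p-1)}$. Small multiples of it admit a local-in-time nonnegative solution, and large multiples do not.
\item[(3)] If $p=p_\theta$, the same role is played by
$$
\varphi_c(x):=|x|^{-n}\ell(|x|)^{-\alpha-1}.
$$
\end{itemize}

In case (3), Hisa and Ishige \cite{HI} constructed solutions from supersolutions under a condition on Orlicz averages of $\varphi$; see also \cite{IKO,M}. Ioku, Ishige, and Kawakami \cite{IIK} then introduced Banach spaces which contain $\varphi_c$ and in which \eqref{eq:P} can be solved by contraction. Their proof rests on a family of sharp decay estimates in these spaces, obtained from non-increasing rearrangements, O'Neil's inequality, weighted Hardy inequalities, and Besicovitch's covering lemma. This approach was extended to systems in \cite{FIK} and to time-fractional equations in \cite{K}.

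Our purpose is to prove the main theorem of \cite{IIK} without these tools. Apart from the contraction mapping theorem and basic integration theory, we use only the classical properties of the heat kernel listed in Section~2.2.

We recall the setting of \cite{IIK}. For $\gamma\ge0$ and $\rho>0$, let
$$
\tn{f}_{1,\gamma;\rho}:=\sup_{z\in\R^n}\,\sup_{s>0}\,\left\{\ell(s)^\gamma\sup_{|E|=s}\int_{E\cap B(z,\rho)}|f|\,dx\right\},
$$
where $|E|$ is the Lebesgue measure of $E\subset\R^n$. The uniformly local weak Zygmund type space $\Z{\gamma}$ consists of those $f\in L^1_{\rm loc}$ for which the norm $\tn{f}_{1,\gamma;1}$ is finite. Let $G_\theta$ be the fundamental solution of $\partial_t+(-\Delta)^{\theta/2}$, and put
$$
S_\theta(t)f:=G_\theta(\cdot,t)*f,\qquad F_p(s):=|s|^{p-1}s.
$$

\begin{definition}\label{Def}
A measurable, almost everywhere finite function $u$ on $\R^n\times(0,T)$ is called a solution to problem \eqref{eq:P} in $\R^n\times(0,T)$ if, at almost every $(x,t)$,
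$$
u(x,t)=\int_{\R^n}G_\theta(x-y,t)\varphi(y)\,dy+\int_0^t\!\!\int_{\R^n}G_\theta(x-y,t-s)F_p(u(y,s))\,dy\,ds,
$$
both integrals being absolutely convergent.
\end{definition}

The result to be proved is \cite[Theorem~1.1]{IIK}. (Statement numbers refer to the arXiv version.)

\begin{theorem}\label{Thm1}
Let $\theta\in(0,2]$, $p=p_\theta$, and $T_*\in(0,\infty)$. There is $\epsilon=\epsilon(n,\theta,T_*)>0$ with the following property. If $T\in(0,T_*]$ and $\varphi\in\Z{\alpha}$ satisfy
\begin{equation}\label{small}
\tn{\varphi}_{1,\alpha;T^{1/\theta}}\le\epsilon,
\end{equation}
then problem \eqref{eq:P} has a solution
$$
u\in C\big((0,T):\Z{\alpha}\big)\cap L^\infty_{\rm loc}\big((0,T):L^\infty\big)
$$
in $\R^n\times(0,T)$ such that
\begin{gather}
\sup_{0<t<T}\tn{u(t)}_{1,\alpha;T^{1/\theta}}+\sup_{0<t<T}t^{\alpha}\ell(t)^{\alpha}\|u(t)\|_{L^\infty}<\infty,\label{bound}\\
\lim_{t\to+0}\|u(t)-S_\theta(t)\varphi\|_{\Z{\gamma}}=0\quad\mbox{for every }\gamma\in[0,\alpha),\label{conv}\\
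\lim_{t\to+0}u(t)=\varphi\quad\mbox{in }{\mathcal D}'(\R^n).\label{trace}
\end{gather}
\end{theorem}

For completeness we also derive its two consequences, \cite[Corollary~1.1 and Theorem~1.2]{IIK}.

\begin{corollary}\label{Cor}
Let $p=p_\theta$. There is $\epsilon'>0$ such that problem \eqref{eq:P} has a local-in-time solution whenever $|\varphi|\le\epsilon'\varphi_c+K$ almost everywhere for some $K\ge0$.
\end{corollary}

\begin{theorem}\label{Thm2}
Let $p=p_\theta$ and $\beta>\alpha$. For every $\varphi\in\Z{\beta}$ there is $T>0$ such that problem \eqref{eq:P} has a solution in $\R^n\times(0,T)$ satisfying \eqref{bound}--\eqref{trace}.
\end{theorem}

The idea is as follows. The bound \eqref{bound} makes $|u|^{p-1}$ of size $1/(t\ell(t))$, which just fails to be integrable at $t=0$. This does no harm when $|u|^{p-1}$ multiplies a function whose local mass is $O(\ell(t)^{-\alpha})$, because
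$$
\int_0^t\frac{\ell(s)^{-\alpha}}{s\ell(s)}\,ds\le C\ell(t)^{-\alpha}.
$$
The local mass of $S_\theta(t)\varphi$ does not decay in this way. However, by Chebyshev's inequality and \eqref{small}, the mass lying above the height $\epsilon t^{-1/(2p)}$ does. The part below that height contributes only the integrable source $\epsilon^pt^{-1/2}$. We can therefore solve for $u-S_\theta(t)\varphi$ in a space which involves no Zygmund type norm.

Several ingredients are borrowed. Contraction in time-weighted norms goes back to Weissler \cite{W} for this equation, and the weight in \eqref{bound} is that of \cite{M,IIK}. Splitting rough data into a good part and a small part is classical; see Calder\'on \cite{Cal} and Brezis and Cazenave \cite{BC}. Our splitting is the one used to compute the $K$-functional of $(L^1,L^\infty)$ \cite[Chapter~2]{BS}. Miyamoto \cite{M} estimated differences of solutions in $L^1$ through the $L^\infty$ norm of $|u|^{p-1}$, and obtained uniqueness for $\theta=2$ in classes where that norm is integrable in time. The two rates which define our space also appear in the work of Torebek \cite{To} on nonuniqueness (see Remark~\ref{Rem}). What we add is the time-dependent truncation of Proposition~\ref{Prop2} and the observation that, together with the norm \eqref{N}, it yields all of Theorem~\ref{Thm1}.

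Section~2 contains elementary facts on the norms and the kernel. Section~3 gives the linear estimates, including the truncation. The theorems and the corollary are proved in Section~4.

\section{Preliminaries}
From now on
$$
0<T\le T_*,\qquad \rho:=T^{1/\theta},\qquad p=p_\theta,\qquad\mbox{so that}\quad \alpha(p-1)=1.
$$
The letter $C$ stands for constants depending only on $n$, $\theta$, and $T_*$. All functions are taken to be Borel measurable, and $\|f\|_\infty$ is the supremum of $|f|$ over all of $\R^n$.

The function $\ell$ is decreasing and $\ell\ge1$. For fixed $k,\delta,R>0$, with constants depending also on these numbers,
\begin{gather}
C^{-1}\ell(t)\le\ell(t^k)\le C\ell(t)\quad(t>0),\qquad t^\delta\ell(t)^{\alpha+1}\le C\quad(0<t\le R),\label{log}\\
\int_0^t s^{-1}\ell(s)^{-\alpha-1}\,ds\le C\ell(t)^{-\alpha}\quad(0<t\le R).\label{int}
\end{gather}
The last inequality follows from $(\ell^{-\alpha})'(s)=\alpha(1+es)^{-1}s^{-1}\ell(s)^{-\alpha-1}$.

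\subsection{Weak Zygmund type spaces}
Since $\ell$ is decreasing,
\begin{equation}\label{sets}
\tn{f}_{1,\gamma;\rho}=\sup\left\{\ell(|E|)^\gamma\int_E|f|\,dx\,:\,|E|>0,\ E\subset B(z,\rho)\mbox{ for some }z\in\R^n\right\}.
\end{equation}
A ball of one radius is covered by finitely many balls of any other radius, so different radii give equivalent norms. Hence continuity and convergence in $\Z{\gamma}$ may be checked with $\tn{\cdot}_{1,\gamma;\rho}$.

We shall work with
\begin{equation}\label{N}
\|f\|_\ul:=\tn{f}_{1,0;\rho}=\sup_{z\in\R^n}\int_{B(z,\rho)}|f|\,dx,\qquad
N_t(f):=\|f\|_\ul+t^\alpha\|f\|_\infty\quad(t>0),
\end{equation}
and we set $N_0(f):=\|f\|_\ul$. Since $|B(z,\rho)|=CT^\alpha$,
\begin{equation}\label{const}
N_t(f)\le CT^\alpha\|f\|_\infty\quad\mbox{for}\quad 0<t\le T.
\end{equation}

\begin{lemma}\label{Lem1}
For $0\le\gamma\le\alpha$ and $t>0$ we have $\tn{f}_{1,\gamma;\rho}\le C\ell(t)^\gamma N_t(f)$.
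\end{lemma}
\begin{proof}
Let $E$ be as in \eqref{sets} and put $\lambda:=t^\alpha/|E|$. If $\lambda\le1$, then
$$
\ell(|E|)^\gamma\int_E|f|\,dx\le\ell(t^\alpha)^\gamma\|f\|_\ul.
$$
If $\lambda>1$, then $\ell(|E|)\le\ell(t^\alpha)+\log\lambda\le(1+\log\lambda)\ell(t^\alpha)$, and so
$$
\ell(|E|)^\gamma\int_E|f|\,dx\le\frac{(1+\log\lambda)^\gamma}{\lambda}\,\ell(t^\alpha)^\gamma\,t^\alpha\|f\|_\infty\le C\ell(t^\alpha)^\gamma\,t^\alpha\|f\|_\infty.
$$
Now use \eqref{log}.
\end{proof}

\subsection{Fundamental solutions}
The kernel $G_\theta$ is positive and continuous in $\R^n\times(0,\infty)$, and
\begin{gather*}
G_\theta(x,t)=t^{-\alpha}G_\theta(t^{-1/\theta}x,1),\qquad\int_{\R^n}G_\theta(x,t)\,dx=1,\qquad G_\theta(\cdot,t)*G_\theta(\cdot,s)=G_\theta(\cdot,t+s),\\
G_\theta(x,t)\le CH_t(x),\qquad\mbox{where}\quad H_t(x):=t^{-\alpha}(1+t^{-1/\theta}|x|)^{-n-\theta}.
\end{gather*}
See \cite{BG,S} for $\theta<2$; for $\theta=2$ the kernel is the Gaussian. By the scaling relation, $t\mapsto G_\theta(\cdot,t)$ is continuous from $(0,\infty)$ to $L^1$.

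The smoothing estimate in the next lemma is well known (see \cite{HI,MT}). We include a proof.

\begin{lemma}\label{Lem2}
For $\gamma\ge0$ and $0<t\le T$,
$$
\tn{S_\theta(t)f}_{1,\gamma;\rho}\le\tn{f}_{1,\gamma;\rho},\qquad
\|S_\theta(t)f\|_\infty\le\|f\|_\infty,\qquad
\|S_\theta(t)f\|_\infty\le Ct^{-\alpha}\|f\|_\ul.
$$
\end{lemma}
\begin{proof}
The first two inequalities hold because $S_\theta(t)f$ is an average of translates of $f$. For the third, let $r:=t^{1/\theta}\le\rho$. Since $H_t(y)\le2^{n+\theta}H_t(z)$ when $|y-z|<r$, we have $G_\theta(y,t)\le Ct^{-\alpha}\int_{B(y,r)}H_t(z)\,dz$. Tonelli's theorem gives
$$
\int_{\R^n}G_\theta(y,t)|f(x-y)|\,dy\le Ct^{-\alpha}\int_{\R^n}H_t(z)\left(\int_{B(x-z,r)}|f|\,dy\right)dz\le Ct^{-\alpha}\|f\|_\ul,
$$
because $\int H_t\,dz$ is finite and independent of $t$.
\end{proof}

\section{Decay estimates of $S_\theta(t)\varphi$}
Let $Y$ be the space of Borel functions $w$ on $\R^n\times(0,T)$ with
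$$
\|w\|_Y:=\sup_{0<t<T}\ell(t)^\alpha N_t(w(t))<\infty.
$$
A Cauchy sequence in $Y$ converges pointwise, and hence in $Y$ by Fatou's lemma. Thus $Y$ is a Banach space. We write
$$
D[f](t):=\int_0^tS_\theta(t-s)f(s)\,ds.
$$

\begin{proposition}\label{Prop1}
{\rm(1)} If $0\le s<t\le T$, then $N_t(S_\theta(t-s)f)\le CN_s(f)$.

\noindent
{\rm(2)} Let $f$ be a function on $\R^n\times(0,T)$ with $N_s(f(s))\le Ms^{-1}\ell(s)^{-\alpha-1}$ for all $s\in(0,T)$. Then the double integral defining $D[f]$ converges absolutely at every point, and $\|D[f]\|_Y\le CM$.
\end{proposition}
\begin{proof}
By Lemma~\ref{Lem2}, $\|S_\theta(t-s)f\|_\ul\le\|f\|_\ul$ and
$$
t^\alpha\|S_\theta(t-s)f\|_\infty\le
\begin{cases}
C\|f\|_\ul&\mbox{if } s\le t/2,\\
2^\alpha s^\alpha\|f\|_\infty&\mbox{if } s>t/2.
\end{cases}
$$
This proves (1). By Tonelli's theorem, (1), and \eqref{int},
$$
N_t\big(D[|f|](t)\big)\le CM\int_0^ts^{-1}\ell(s)^{-\alpha-1}\,ds\le CM\ell(t)^{-\alpha},
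$$
which proves (2).
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{Prop2}
Let $\epsilon>0$ and $\kappa:=1/(2p)$, and assume \eqref{small}. Then
$$
|S_\theta(t)\varphi|\le\epsilon t^{-\kappa}+h(t)\quad\mbox{in }\R^n\times(0,T)
$$
for some nonnegative $h\in Y$ with $\|h\|_Y\le C\epsilon$.
\end{proposition}
\begin{proof}
Put $h(t):=\max\{|S_\theta(t)\varphi|-\epsilon t^{-\kappa},0\}$. Fix $t\in(0,T)$ and let $A:=\{|\varphi|>\epsilon t^{-\kappa}\}$. Since $\|\varphi\|_\ul\le\epsilon$, Chebyshev's inequality gives $|A\cap B(z,\rho)|\le t^\kappa$ for every $z\in\R^n$. Taking $E=A\cap B(z,\rho)$ in \eqref{sets}, we obtain from \eqref{small} and \eqref{log}
$$
\|\varphi\chi_A\|_\ul\le\epsilon\,\ell(t^\kappa)^{-\alpha}\le C\epsilon\,\ell(t)^{-\alpha}.
$$
As $|\varphi|\le\epsilon t^{-\kappa}+|\varphi|\chi_A$, we have $h(t)\le S_\theta(t)(|\varphi|\chi_A)$. Proposition~\ref{Prop1}~(1) with $s=0$ now gives $N_t(h(t))\le C\epsilon\,\ell(t)^{-\alpha}$.
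\end{proof}

\section{Proof of Theorems~\ref{Thm1} and \ref{Thm2}}
We first construct the solution, and then read off its properties.

\begin{proposition}\label{Prop3}
There is $\epsilon_0=\epsilon_0(n,\theta,T_*)>0$ such that, if \eqref{small} holds with $0<\epsilon\le\epsilon_0$, then problem \eqref{eq:P} has a solution $u$ in $\R^n\times(0,T)$ with
\begin{equation}\label{est}
N_t\big(u(t)-S_\theta(t)\varphi\big)\le\epsilon\,\ell(t)^{-\alpha},\qquad
\|u(t)\|_\infty\le C\epsilon\,t^{-\alpha}\ell(t)^{-\alpha}\qquad(0<t<T).
\end{equation}
The integral equation of Definition~\ref{Def} holds at every point.
\end{proposition}
\begin{proof}
Let $v(t):=S_\theta(t)\varphi$, which converges absolutely at every point by Lemma~\ref{Lem2}. Let $h$ be as in Proposition~\ref{Prop2}, and set
$$
{\mathcal B}:=\{w\in Y:\|w\|_Y\le\epsilon\},\qquad\Phi(w):=D[F_p(v+w)].
$$
Since $\alpha p=\alpha+1>1$, we have $\kappa<\alpha$. Hence, by \eqref{log}, every $w\in{\mathcal B}$ satisfies
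\begin{equation}\label{sup}
|v(s)+w(s)|\le\epsilon s^{-\kappa}+h(s)+|w(s)|\le C\epsilon\,s^{-\alpha}\ell(s)^{-\alpha}.
\end{equation}
Because $\alpha(p-1)=1$ and $\kappa p=1/2$, it follows that, for $w_1,w_2\in{\mathcal B}$ and at time $s$,
\begin{align*}
|F_p(v+w_1)-F_p(v+w_2)|&\le\frac{C\epsilon^{p-1}}{s\ell(s)}\,|w_1-w_2|,\\
|F_p(v)|\le C\epsilon^ps^{-1/2}+Ch^p&\le C\epsilon^ps^{-1/2}+\frac{C\epsilon^{p-1}}{s\ell(s)}\,h.
\end{align*}
We take the norm $N_s$ of both lines. For the term $s^{-1/2}$ we use $N_s(1)\le C$ and $s^{-1/2}\le Cs^{-1}\ell(s)^{-\alpha-1}$, which follow from \eqref{const} and \eqref{log}. This gives
\begin{equation}\label{nonlin}
\begin{aligned}
N_s\big(F_p(v+w_1)-F_p(v+w_2)\big)&\le C\epsilon^{p-1}\|w_1-w_2\|_Y\,s^{-1}\ell(s)^{-\alpha-1},\\
N_s\big(F_p(v)\big)&\le C\epsilon^p\,s^{-1}\ell(s)^{-\alpha-1}.
\end{aligned}
\end{equation}
By Proposition~\ref{Prop1}~(2), the integral $\Phi(w)$ converges absolutely everywhere for $w\in{\mathcal B}$, and
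$$
\|\Phi(w_1)-\Phi(w_2)\|_Y\le C_*\epsilon^{p-1}\|w_1-w_2\|_Y,\qquad\|\Phi(0)\|_Y\le C_*\epsilon^p
$$
with $C_*=C_*(n,\theta,T_*)$. Choose $\epsilon_0$ so that $C_*\epsilon_0^{p-1}\le1/2$. Then $\Phi$ maps ${\mathcal B}$ into itself and is a contraction. If $w$ is its fixed point, then $u:=v+w$ is a solution, and \eqref{est} follows from $w\in{\mathcal B}$ and \eqref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Take $\epsilon=\epsilon_0$, and let $u$ be given by Proposition~\ref{Prop3}.

\smallskip\noindent
\underline{Step 1.} By Lemma~\ref{Lem1} and \eqref{est},
\begin{equation}\label{rate}
\tn{u(t)-S_\theta(t)\varphi}_{1,\gamma;\rho}\le C\epsilon\,\ell(t)^{\gamma-\alpha}\quad\mbox{for}\quad0\le\gamma\le\alpha.
\end{equation}
For $\gamma<\alpha$ this gives \eqref{conv}. For $\gamma=\alpha$, together with Lemma~\ref{Lem2}, it gives $\tn{u(t)}_{1,\alpha;\rho}\le C\epsilon$. In view of \eqref{est}, we obtain \eqref{bound} and $u\in L^\infty_{\rm loc}((0,T):L^\infty)$.

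\smallskip\noindent
\underline{Step 2.} We prove continuity at $t_0\in(0,T)$. Let $M$ be a bound for $|u|^p$ on $\R^n\times(t_0/2,T)$, and let $\tau\in(t_0/2,t_0)$. By the semigroup property and Fubini's theorem,
$$
u(t)=S_\theta(t-\tau)u(\tau)+\int_\tau^tS_\theta(t-s)F_p(u(s))\,ds\quad\mbox{for}\quad\tau<t<T.
$$
The first term is continuous in $t>\tau$ with values in $L^\infty$, since $u(\tau)$ is bounded and the kernel is continuous in $L^1$. The second term is bounded by $M(t-\tau)$. Thus
$$
\limsup_{t\to t_0}\|u(t)-u(t_0)\|_\infty\le2M(t_0-\tau).
$$
Letting $\tau\to t_0$, we get $u\in C((0,T):L^\infty)$. By Lemma~\ref{Lem1} and \eqref{const},
\begin{equation}\label{embed}
\tn{f}_{1,\alpha;\rho}\le CT^\alpha\ell(T)^\alpha\|f\|_\infty.
\end{equation}
Hence $u\in C((0,T):\Z{\alpha})$.

\smallskip\noindent
\underline{Step 3.} Let $\eta\in C_c^\infty(\R^n)$. The function $\psi(y):=\int\varphi(x)\eta(x+y)\,dx$ is continuous, and it is bounded because $\|\varphi\|_\ul<\infty$. By Fubini's theorem, scaling, and dominated convergence,
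$$
\int_{\R^n}\eta\,S_\theta(t)\varphi\,dx=\int_{\R^n}G_\theta(y,1)\psi(t^{1/\theta}y)\,dy\to\psi(0)=\int_{\R^n}\eta\varphi\,dx
$$
as $t\to+0$. Together with \eqref{rate} for $\gamma=0$, this proves \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Let $T_*=1$. Let $E$ be a subset of a unit ball with $m:=|E|>0$, and put $r:=m^{1/(2n)}$. Since $\varphi_c\le r^{-n}$ outside $B(0,r)$, polar coordinates, \eqref{int}, and \eqref{log} give
$$
\int_E\varphi_c\,dx\le\int_{B(0,r)}\varphi_c\,dx+mr^{-n}\le C\ell(r)^{-\alpha}+m^{1/2}\le C\ell(m)^{-\alpha}.
$$
By \eqref{sets} and \eqref{embed}, it follows that
$$
\tn{\varphi}_{1,\alpha;T^{1/\theta}}\le C\epsilon'+CKT^\alpha\ell(T)^\alpha\quad\mbox{for}\quad0<T\le1.
$$
Choose $\epsilon'$ small, and then $T$ small, and apply Theorem~\ref{Thm1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
For $\rho=T^{1/\theta}\le1$, \eqref{sets} gives
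$$
\tn{\varphi}_{1,\alpha;\rho}\le\ell(|B(0,\rho)|)^{\alpha-\beta}\,\tn{\varphi}_{1,\beta;1}.
$$
The right-hand side tends to $0$ as $T\to+0$, so Theorem~\ref{Thm1} with $T_*=1$ applies for small $T$.
\end{proof}

We close with some comments on the scope of the argument.

\begin{remark}\label{Rem}
(i) For $\varphi\ne0$ one may take $\epsilon=\tn{\varphi}_{1,\alpha;\rho}$ in Proposition~\ref{Prop3}, so the left-hand side of \eqref{bound} is at most $C\tn{\varphi}_{1,\alpha;\rho}$. Moreover, \eqref{nonlin} and Lemma~\ref{Lem1} give
$$
\tn{\,|u(t)|^p}_{1,\gamma;\rho}\le C\epsilon^p\,t^{-1}\ell(t)^{\gamma-\alpha-1}\quad\mbox{for}\quad0\le\gamma\le\alpha.
$$
These are the three estimates of \cite[Proposition~4.1]{IIK}. The general decay estimates \cite[Propositions~3.1 and 3.2]{IIK}, which are of independent interest, are neither used nor reproved here.

\smallskip\noindent
(ii) For $\theta=2$, Torebek \cite[Theorem~1.1]{To} constructed a positive solution $U$ with $\varphi=0$ such that $\|U(t)\|_{L^1}$ and $t^{n/2}\|U(t)\|_{L^\infty}$ are both comparable to $\ell(t)^{-n/2}$ as $t\to+0$. For small $T$ this $U$ belongs to $Y$. Thus the fixed point of $\Phi$, which is unique in ${\mathcal B}$, need not be unique in the whole of $Y$.
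\end{remark}

\end{document}
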